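\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\title{A One-Paragraph Proof that\\ the MST of Symmetric Disk Graphs is Light}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M=(V,\delta)$ be a metric on $n$ points, each point $v$ having a transmission range $r(v)$.
Two points are adjacent in the \emph{symmetric disk graph} (SDG) when each lies within the range of the other.

Solomon (2011), extending a result of Abu-Affash, Aschner, Carmi and Katz for the Euclidean plane,
proved that the minimum spanning forest of any SDG of any metric $M$ weighs $O(\log n)\cdot w(MST(M))$.
His proof combines an edge-exchange process, a charging process and an induction over sub-metrics.

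In this paper we replace all three by a one-paragraph counting argument.
It shows that the $k$th heaviest edge of the forest weighs at most $\frac{2}{k}\cdot w(MST(M))$.
Summing over $k$ gives the theorem in full generality, and lowers the factor
$2\log_{5/4} n$ of the original proof to $2\log_2 n$.
\end{abstract}

\section{Introduction}

\noindent{\bf 1.1~ The MST of Symmetric Disk Graphs.~}
Let $M=(V,\delta)$ be an $n$-point metric, viewed as a complete graph in which the edge $(u,v)$ has weight $\delta(u,v)$,
and let $r:V\to\mathbb R^+$ be a \emph{range assignment}.
The \emph{symmetric disk graph} $SDG(M,r)$ is the spanning subgraph that keeps exactly the edges $(u,v)$ with
\[
\delta(u,v)~\le~\min\{r(u),r(v)\}.
\]
It models a wireless network in which a link is usable only if it works in both directions.
Some edges of the minimum spanning tree (MST) of $M$ may be unusable, so the minimum spanning forest (MSF) of the SDG may be heavier than that tree.
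Following \cite{Sol11}, we call the ratio $w(MSF(SDG(M,r)))/w(MST(M))$ the \emph{weight-coefficient} of the SDG.

Abu-Affash, Aschner, Carmi and Katz \cite{AACK10} proved by geometric means that connected SDGs in the Euclidean plane
have weight-coefficient $O(\log n)$, and they gave examples on the line where it is $\Omega(\log n)$.
Solomon \cite{Sol11} removed the assumptions of geometry and connectivity.
He bounded the weight-coefficient of every SDG of every metric by $2\log_{5/4} n\approx 6.2\log_2 n$.
We know of no other proof for arbitrary metrics in the literature.

We give a much shorter proof of Solomon's theorem, with the bound $2\log_2 n$ (Theorem~\ref{main}).
The metric and the ranges are arbitrary, the SDG may be disconnected, and distances may be tied.
The only outside ingredients are Kruskal's algorithm and the shortcutting of a tree into a path.

\medskip\noindent{\bf 1.2~ Proof Overview.~}
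As in \cite{Sol11}, we compare the MSF $F$ of the SDG with a light Hamiltonian path $H$ of $M$.
The proof in \cite{Sol11} divides the edges of $H$ into three classes.
It matches them with edges of $F$, using a sequence of cycle exchanges for one class and a greedy charging process for another.
A case analysis shows that deleting the matched edges leaves at least a fifth of the vertices isolated in $F$.
What remains of $F$ is then compared with the MSF of the SDG of a sub-metric, and bounded by induction.

We never match edges or modify the forest, and we do not recurse.
We cut $H$ into $k$ pieces of length $t=w(H)/k$.
Within a piece, the points of range greater than $t$ form a clique of edges of weight at most $t$.
The other points touch no edge heavier than $t$.
So the edges of $F$ heavier than $t$ serve only to link up at most $k$ cliques, and there are fewer than $k$ of them.
The logarithm comes from the harmonic series.

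The central lemma of \cite{Sol11} (Lemma~2.2 in the arXiv version), which is valid even without the triangle inequality, is neither used nor reproved here.

\medskip\noindent{\bf 1.3~ Related Work.~}
The devices we use are all familiar from other settings.
Rosenkrantz, Stearns and Lewis \cite{RSL77} obtained a logarithmic bound for the nearest-neighbor heuristic by comparing its sorted edge weights with an optimal tour.
Bounding the $k$th largest cost by $2\cdot OPT/k$ and summing is the standard analysis of the greedy online Steiner tree algorithm of Imase and Waxman \cite{IW91}; see Alon and Azar \cite{AA93}.
Counting heavy MST edges through the components formed by the light edges underlies the MST weight estimators of \cite{CRT05,CS09}.
Finally, it is routine in work on disk graphs that large disks centered in a small cell form a clique.
Our contribution is the observation that these ideas, with the pieces of $H$ serving as cells, prove Solomon's theorem outright.

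\medskip\noindent{\bf 1.4~ Structure of the Paper.~}
Section~\ref{secmain} contains the entire proof.
The two short sections after it revisit known results in light of the new constant.
Section~\ref{secrange} treats the application to range assignment, and Section~\ref{secneg} shows how much room is left for improvement.

\medskip\noindent{\bf 1.5~ Preliminaries.~}
We write $w(e)$ for the weight of an edge $e$, and $w(G)$ for the total edge weight of a graph $G$.
An MSF of $G$ consists of an MST of each connected component of $G$. All MSFs of $G$ have the same weight, so we may work with any one of them.
A \emph{Hamiltonian path} of $M$ visits every point exactly once; its edges need not belong to the SDG.
We assume $n\ge 2$, since for $n=1$ all the weights in question are zero.

\section{The MST of SDGs has Few Heavy Edges}\label{secmain}

In this section we bound the weight of each edge of the MSF in terms of its rank, and then add up these bounds.
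We need two textbook facts.

\begin{fact}[Kruskal's algorithm \cite{Kru56}]\label{kruskal}
Start from the edgeless forest on the vertices of a weighted graph $G$, and scan the edges of $G$ by non-decreasing weight, breaking ties arbitrarily.
Add an edge to the forest exactly when its endpoints lie in different trees.
The final forest is an MSF of $G$.
\end{fact}

Once an edge has been scanned, its endpoints lie in the same tree, whether or not it was added.

\begin{fact}\label{path}
Every finite metric $M$ has a Hamiltonian path $H$ with $w(H)\le 2\cdot w(MST(M))$.
\end{fact}

(Walk around the MST, traversing each edge twice, and skip the points already visited. By the triangle inequality, skipping does not lengthen the walk.)

The next lemma carries the whole argument.

\begin{lemma}\label{key}
Let $H$ be a Hamiltonian path of a metric $M$, let $r$ be a range assignment,
and let $F$ be the MSF of $S=SDG(M,r)$ built by Kruskal's algorithm.
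For every integer $k\ge1$, at most $k-1$ edges of $F$ are heavier than $t=w(H)/k$.
\end{lemma}

\begin{proof}
Lay $H$ out along a segment of length $w(H)$, and cut the segment into $k$ pieces of length $t$; a point that falls on a cut goes to either side.
By the triangle inequality, two points in the same piece are at distance at most $t$ in $M$.
Call a point $v$ \emph{strong} if $r(v)>t$.
Any two strong points in the same piece are then joined in $S$ by an edge of weight at most $t$.
Hence, once Kruskal's algorithm has scanned the edges of weight at most $t$, there are at most $k$ trees that contain a strong point.
Every edge added later is an edge of $S$ heavier than $t$, so both its endpoints are strong, and it merges two such trees into one.
This can happen at most $k-1$ times.
\end{proof}

Summing over $k$ gives the theorem.

\begin{theorem}\label{main}
Let $M$ be an $n$-point metric and let $r$ be a range assignment.
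Then every Hamiltonian path $H$ of $M$ satisfies $w(MSF(SDG(M,r)))\le \log_2 n\cdot w(H)$. Consequently,
\[
w(MSF(SDG(M,r)))~\le~2\log_2 n\cdot w(MST(M)).
\]
\end{theorem}

\begin{proof}
The forest $F$ of Lemma~\ref{key} has at most $n-1$ edges, and by that lemma the $k$th heaviest of them weighs at most $w(H)/k$.
Since $(1+\frac1k)^k\ge2$, we have $\frac1k\le\log_2\frac{k+1}{k}$. Therefore
\[
w(F)~\le~\sum_{k=1}^{n-1}\frac{w(H)}{k}~\le~w(H)\cdot\sum_{k=1}^{n-1}\log_2\frac{k+1}{k}~=~\log_2 n\cdot w(H).
\]
For the second assertion, take the path of Fact~\ref{path}.
\end{proof}

\noindent{\bf Remark:}
The two assertions are Lemma~2.5 and the explicit form of Theorem~2.6 in the arXiv version of \cite{Sol11}, with the base $\frac54$ of the logarithm replaced by $2$.
Estimating the harmonic sum by an integral instead gives the factor $2(1+\ln n)$, which is smaller for large $n$.

\section{The Range Assignment Problem}\label{secrange}

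In this section we insert Theorem~\ref{main} into the reduction of \cite{AACK10,Sol11}.

Let $OPT(M)$ be the minimum of $\sum_{v\in V}r(v)$ over all range assignments $r$ whose SDG is connected.
Given maximum ranges $r'$ for which $SDG(M,r')$ is connected, let $OPT(M,r')$ be the same minimum under the extra constraint $r\le r'$.

Let $T$ be an MST of $SDG(M,r')$, and let $r(v)$ be the largest weight of an edge of $T$ at $v$.
Then $r\le r'$, the graph $SDG(M,r)$ contains $T$, and $\sum_v r(v)\le 2\cdot w(T)$.
On the other hand, in a rooted spanning tree of any connected SDG, each edge weighs at most the range of its child endpoint.
Hence $w(MST(M))\le OPT(M)$, and
\[
OPT(M,r')~\le~2\cdot w(T)~\le~4\log_2 n\cdot w(MST(M))~\le~4\log_2 n\cdot OPT(M).
\]

\section{Negative Results}\label{secneg}

In this section we check that the short proof loses little.
The threshold $w(H)/k$ in Lemma~\ref{key} cannot be lowered for any $k$, as is shown by $k+1$ equally spaced points on a line, all with large ranges.

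The order of growth in Theorem~\ref{main} is optimal by \cite{AACK10}.
To compare constants we describe an example on the line, for which we claim no novelty.
Fix $0<\theta<\frac12$, and start with the points $0$ and $1$, both of range $1$.
In each of $h$ rounds, go through the gaps $(a,b)$ between points that are consecutive at the start of the round.
Into each gap insert the point $x=a+\theta(b-a)$, with range $r(x)=\theta(b-a)$.

When $x$ is inserted, $a$ is the only existing point within its range.
Also $r(a)\ge\theta(b-a)$, because either $a=0$, or $a$ was itself inserted into a gap containing $(a,b)$.
So each insertion adds just the edge $(a,x)$ to the SDG, and each round adds total weight $\theta$.
The final SDG is a tree of weight $1+\theta h$ on $n=2^h+1$ points.
The left-to-right path $H$, which is also the MST of the metric, has weight $1$.
For $\theta$ close to $\frac12$ we have $1+\theta h>\frac12\log_2 n$.
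Thus the first bound of Theorem~\ref{main} is within a factor of $2$ of the best possible, and the second is within a factor of $4$.

\end{document}
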